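\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\arv}{H^2_d \otimes \C^r}

\begin{document}

\title[Stable division and linear factors]{Stable division and essential normality by way of linear factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of Shalit's theorem on graded submodules $M \subseteq \arv$ with the stable division property: $M$ is $p$-essentially normal for $p>d$, and its quotient is $p$-essentially normal for $p>\dim(M)$. The original proof imports its analytic core, an inequality of Guo and Wang that rests on an operator expansion over all multi-indices. We replace the expansion by a fact about one variable: dividing a polynomial by a monic linear factor does not increase its Gaussian norm. The resulting bounds are explicit, and involve only the degrees of the generators and the stable division constant.
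\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Write $\cA_d = \C[z_1,\ldots,z_d]$ and $\partial_j = \partial/\partial z_j$. The Drury--Arveson space $H^2_d$ is the completion of $\cA_d$ for the inner product in which distinct monomials are orthogonal and
\begin{equation}\label{eq:H2}
\|z^\alpha\|^2 = \frac{\alpha!}{|\alpha|!},
\qquad \alpha! = \alpha_1!\cdots\alpha_d!, \quad |\alpha| = \alpha_1+\cdots+\alpha_d .
\end{equation}
We fix a multiplicity $r$, and let $H_n$ be the space of homogeneous elements of degree $n$ in $\cA_d\otimes\C^r$.

A \emph{graded submodule} $M \subseteq \arv$ is the closure of an $\cA_d$-module generated by homogeneous polynomials. With $M_n = M\cap H_n$ and $M_n^\perp = H_n\ominus M_n$, we have $M = \bigoplus M_n$ and $M^\perp = \bigoplus M_n^\perp$. For large $n$, the dimension of $M_n^\perp$ is given by the Hilbert polynomial of the quotient. The number $\dim(M)$ is defined as one plus the degree of this polynomial, or as $0$ if the polynomial vanishes. Thus
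\begin{equation}\label{eq:dims}
\dim M_n \leq \dim H_n = O(n^{d-1}), \qquad \dim M_n^\perp = O(n^{\dim(M)-1}).
\end{equation}

\subsection{Stable division}
The following notion is due to Shalit \cite{Sha}.

\begin{definition}
A graded submodule $M$ has the \emph{stable division property}, with constant $C$, if there are homogeneous $f_1,\ldots,f_k\in M$ such that each polynomial $h\in M$ admits a representation
\begin{equation}\label{eq:stable}
h = \sum_{l=1}^k a_l f_l, \qquad a_l\in\cA_d, \qquad \sum_{l=1}^k\|a_l f_l\| \leq C\|h\| .
\end{equation}
The $f_l$ are then called a \emph{stable generating set}.
\end{definition}

\begin{remark}
Definition 1.1 of \cite{Sha} uses squares of norms, which changes only the constant. It is worded to include ungraded modules, and so does not mention homogeneity. For a graded module we read it in the established way: the proof of \cite[Theorem 4.1]{Sha} takes the generators to be homogeneous, and Kennedy \cite[Section 3.2]{Ken} makes this part of the definition. No argument for inhomogeneous generators is given there or here.
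\end{remark}

\subsection{Essential normality and earlier proofs}
Let $Z_j$ be multiplication by $z_j$ on $\arv$. By \eqref{eq:H2} it is a contraction. Given a graded submodule $M$, let $P$ be the orthogonal projection onto $M^\perp$, and put
\[
A_j = Z_j\big|_M, \qquad B_j = PZ_j\big|_{M^\perp}.
\]
The module $M$ is called \emph{$p$-essentially normal} when all the commutators $[A_i,A_j^*]$ lie in the Schatten class $\cL^p$. For the quotient $(\arv)/M$ the same is asked of the $[B_i,B_j^*]$.

Arveson conjectured that both properties always hold for $p>d$ \cite{Arv05}, and Douglas proposed the range $p>\dim(M)$ for the quotient \cite{Doug}. The main theorem of \cite{Sha} confirms both predictions under the hypothesis of stable division. Its proof quotes an inequality of Guo and Wang \cite[Proposition 2.3]{GW}: for homogeneous $f$ and $a$ with $af\in H_n$,
\begin{equation}\label{eq:GW}
\|a\,\partial_j f\| \leq C_f\sqrt{n}\,\|af\| .
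\end{equation}
This is where the difficulty lies. Guo and Wang obtain it from an identity which expands a product $M_f^*M_g$ of multiplication operators into a sum, over all multi-indices $\alpha$, of the operators $M_{\partial^\alpha g}M_{\partial^\alpha f}^*$, weighted by ratios of factorials of the number operator (see \cite[Section 4.2]{Ken} for the formula). The Gaussian counterpart of this identity goes back to Newman and Shapiro \cite{NS}.

Eschmeier's related criterion \cite{Esch} is developed from the same identity. Kennedy's approach \cite[Section 3]{Ken}, which gives the range $p>d$, combines the Guo--Wang theorem on principal submodules with a theorem of Arveson on morphisms with closed range. Versions for ungraded modules appear in \cite{BS,Wang}. Recently Bruce and Dor-On \cite{BD} and Ding, Fang and Tang \cite{DFT} proved the conjectures for all graded submodules. Their theorems contain Shalit's, but the proofs are far longer, and use compactness of families of ideals together with analytic division theorems.

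In Section \ref{sec:gauss} we prove \eqref{eq:GW}, with $C_f=\deg f$, by freezing all variables but one and factoring $f$. No expansion and no higher derivatives occur. In Section \ref{sec:main} we deduce the theorem, without quoting any result from the papers above.

The contribution of this note is the argument of Section \ref{sec:gauss}, and its ingredients have precedents. Douglas and Wang \cite{DW} reduce to one variable and split off linear factors as one step in their estimates for the Bergman space. Passing to the Gaussian norm is standard, and is done for instance in \cite{BD}. The introduction of \cite{BD} also reports a Fock space proof of the principal case by Bauer, which we have not seen and cannot compare with ours. The deduction in Section \ref{sec:main} follows Shalit's, with the usual block identities (cf.\ \cite{Arv07,BD}). It treats $M$ and its quotient together, and does not need generators of equal degree.

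\section{Division with respect to the Gaussian norm}\label{sec:gauss}

For a scalar or vector valued polynomial $g$, let
\[
\|g\|_\gamma^2 = \pi^{-d}\int_{\C^d}|g(z)|^2e^{-|z|^2}\,dV(z),
\]
where $V$ is Lebesgue measure. This is the norm of the Bargmann--Fock space \cite{Bar}. Polar coordinates in each variable show that distinct monomials are orthogonal and that $\|z^\alpha\|_\gamma^2=\alpha!$. Checking on monomials, we get
\begin{align}
\langle g,h\rangle_\gamma &= n!\,\langle g,h\rangle && \text{for } g,h\in H_n, \label{eq:scale}\\
\langle z_jg,h\rangle_\gamma &= \langle g,\partial_jh\rangle_\gamma && \text{for all polynomials } g,h. \label{eq:adjoint}
\end{align}

\begin{lemma}\label{lem:key}
If $f\in\cA_d\otimes\C^r$ has degree at most $m$ in the variable $z_j$, then
\[
\|a\,\partial_jf\|_\gamma \leq m\,\|af\|_\gamma \qquad \text{for all } a\in\cA_d .
\]
\end{lemma}

\begin{proof}
Suppose first that $d=r=1$, and let $\lambda\in\C$. By \eqref{eq:adjoint}, the operator $Tu=(z-\lambda)u$ on polynomials has adjoint $T^*u=u'-\bar\lambda u$. The product rule gives $T^*T=TT^*+I$, so
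\begin{equation}\label{eq:linear}
\|(z-\lambda)u\|_\gamma^2 = \|T^*u\|_\gamma^2+\|u\|_\gamma^2 \geq \|u\|_\gamma^2 .
\end{equation}
If $f$ is constant there is nothing to prove. Otherwise let $\lambda_1,\ldots,\lambda_q$, with $q\leq m$, be its roots, repeated according to multiplicity. Then
\[
af' = \frac{af}{z-\lambda_1}+\cdots+\frac{af}{z-\lambda_q}.
\]
Each summand is a polynomial, and has norm at most $\|af\|_\gamma$ by \eqref{eq:linear}. Hence $\|af'\|_\gamma^2\leq m^2\|af\|_\gamma^2$.

In general, fix all the variables other than $z_j$ and apply this inequality to each of the $r$ components of $f$. The constant $m^2$ does not depend on the fixed variables, and the Gaussian measure is a product measure. Summing over the components and integrating over the fixed variables therefore gives the lemma.
\end{proof}

If $a$ and $f$ are homogeneous and $af\in H_n$ with $n\geq1$, then $a\,\partial_jf\in H_{n-1}$. By \eqref{eq:scale}, the lemma then reads
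\begin{equation}\label{eq:key}
\|a\,\partial_jf\| \leq m\sqrt{n}\,\|af\| .
\end{equation}

\begin{example}
For $f=z_1$ and $a=z_2^{n-1}$ we have $\|a\,\partial_1f\|=1$ and $\|af\|=n^{-1/2}$. So the factor $\sqrt n$ in \eqref{eq:key} cannot be improved.
\end{example}

\section{From stable division to essential normality}\label{sec:main}

\begin{theorem}[Shalit {\cite[Theorem 4.1]{Sha}}]\label{thm:main}
Suppose that the graded submodule $M\subseteq\arv$ has the stable division property. Then $M$ is $p$-essentially normal for every $p>d$. The quotient $(\arv)/M$ is $p$-essentially normal for every $p>\dim(M)$, and in particular for every $p>d$.
\end{theorem}

\begin{proof}
Take $f_1,\ldots,f_k$ and $C$ as in \eqref{eq:stable}, put $m=\max_l\deg f_l$, and let $n\geq1$. By \eqref{eq:scale} and \eqref{eq:adjoint}, $Z_j^*=\frac1n\partial_j$ on $H_n$. The rule $\partial_j(z_ih)=\delta_{ij}h+z_i\partial_jh$ thus says that $(n+1)Z_j^*Z_i=\delta_{ij}I+nZ_iZ_j^*$ on $H_n$, whence
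\begin{equation}\label{eq:ambient}
\big\|[Z_i,Z_j^*]\big|_{H_n}\big\|
= \frac{1}{n+1}\big\|(Z_iZ_j^*-\delta_{ij}I)\big|_{H_n}\big\| \leq \frac2n .
\end{equation}

Next consider $X_j=PZ_j^*\big|_M : M\to M^\perp$, which maps $M_n$ into $M_{n-1}^\perp$. Write $h\in M_n$ as in \eqref{eq:stable}. Keeping only the part of $a_l$ of degree $n-\deg f_l$ projects $a_lf_l$ orthogonally onto $H_n$, so we may assume that $a_l$ is homogeneous and $a_lf_l\in H_n$. Since $P$ annihilates $(\partial_ja_l)f_l\in M$, the product rule and \eqref{eq:key} give
\begin{equation}\label{eq:corner}
\|X_jh\| = \frac1n\Big\|P\sum_l a_l\,\partial_jf_l\Big\|
\leq \frac{m}{\sqrt n}\sum_l\|a_lf_l\| \leq \frac{mC}{\sqrt n}\,\|h\| .
\end{equation}

With respect to $M\oplus M^\perp$ we have
\[
Z_i=\begin{pmatrix}A_i&X_i^*\\0&B_i\end{pmatrix},
\qquad
[Z_i,Z_j^*]=\begin{pmatrix}[A_i,A_j^*]+X_i^*X_j&\ast\\ \ast&[B_i,B_j^*]-X_jX_i^*\end{pmatrix}.
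\]
All the operators on the diagonal of the second matrix preserve degree. By \eqref{eq:corner}, the norm of $X_i^*X_j$ on $M_n$ and the norm of $X_jX_i^*$ on $M_n^\perp$ are at most $m^2C^2/n$. Together with \eqref{eq:ambient}, this yields
\begin{equation}\label{eq:blocks}
\big\|[A_i,A_j^*]\big|_{M_n}\big\| \leq \frac{2+m^2C^2}{n},
\qquad
\big\|[B_i,B_j^*]\big|_{M_n^\perp}\big\| \leq \frac{2+m^2C^2}{n}.
\end{equation}
Apart from the finite dimensional blocks of degree $0$, the traces of $|[A_i,A_j^*]|^p$ and $|[B_i,B_j^*]|^p$ are therefore bounded by constant multiples of
\[
\sum_{n\geq1}\frac{\dim M_n}{n^p} \qquad\text{and}\qquad \sum_{n\geq1}\frac{\dim M_n^\perp}{n^p},
\]
respectively. By \eqref{eq:dims}, the first series converges for $p>d$ and the second for $p>\dim(M)$. Finally, $\dim(M)\leq d$ because $M_n^\perp\subseteq H_n$.
\end{proof}

A single generator satisfies \eqref{eq:stable} with $C=1$. We thus recover the following theorem, now without using any part of its original proof.

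\begin{theorem}[Guo--Wang \cite{GW}]
If $M\subseteq\arv$ is generated by one homogeneous polynomial, then $M$ is $p$-essentially normal for $p>d$, and its quotient is $p$-essentially normal for $p>\dim(M)$.
\end{theorem}

Theorem \ref{thm:main} also applies to monomial submodules and to homogeneous ideals in two variables, for which stable division is established in \cite[Section 2]{Sha}.

\section{Concluding remarks}

The constant in Lemma \ref{lem:key} is independent of $d$, of $r$ and of the coefficients of $f$. It is not optimal: the Newman--Shapiro expansion gives $\sqrt m$ in place of $m$. The difference has no effect on Theorem \ref{thm:main}.

Shalit observes in \cite[Section 6]{Sha} that the generators may be allowed to vary, and that their degrees and the division constant may grow slowly. The proof above gives a quantitative form of this observation. Assume that each $h\in M_n$ is a finite sum of products $a_lf_l\in H_n$ with $\sum\|a_lf_l\|\leq C_n\|h\|$, where the $f_l\in M$ are homogeneous of degree at most $m_n$. Both the $f_l$ and their number may depend on $h$. Then \eqref{eq:corner} holds with $m_nC_n$ in place of $mC$. If $m_nC_n=O(n^\theta)$ for some $0\leq\theta<1/2$, the norms in \eqref{eq:blocks} are $O(n^{2\theta-1})$. So $M$ is $p$-essentially normal for $p>d/(1-2\theta)$, and its quotient is $p$-essentially normal for $p>\dim(M)/(1-2\theta)$.

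The method relies on the representation \eqref{eq:stable}, which allows the generators to be factored one at a time. It does not give the unconditional theorems of \cite{BD,DFT}.

\begin{thebibliography}{99}

\bibitem{Arv05} W. Arveson, \emph{$p$-summable commutators in dimension $d$}, J. Operator Theory \textbf{54} (2005), 101--117.

\bibitem{Arv07} W. Arveson, \emph{Quotients of standard Hilbert modules}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6027--6055.

\bibitem{Bar} V. Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{BS} S. Biswas and O. M. Shalit, \emph{Stable division and essential normality: the non-homogeneous and quasi-homogeneous cases}, Indiana Univ. Math. J. \textbf{67} (2018), 169--185.

\bibitem{BD} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, preprint (2026), arXiv:2611.37464.

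\bibitem{DFT} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson--Douglas theorem}, preprint (2026), arXiv:2611.41335.

\bibitem{Doug} R. G. Douglas, \emph{A new kind of index theorem}, in: Analysis, Geometry and Topology of Elliptic Operators, World Scientific, 2006, 369--382.

\bibitem{DW} R. G. Douglas and K. Wang, \emph{A harmonic analysis approach to essential normality of principal submodules}, J. Funct. Anal. \textbf{261} (2011), 3155--3180.

\bibitem{Esch} J. Eschmeier, \emph{Essential normality of homogeneous submodules}, Integral Equations Operator Theory \textbf{69} (2011), 171--182.

\bibitem{GW} K. Guo and K. Wang, \emph{Essentially normal Hilbert modules and $K$-homology}, Math. Ann. \textbf{340} (2008), 907--934.

\bibitem{Ken} M. Kennedy, \emph{Essential normality and the decomposability of homogeneous submodules}, Trans. Amer. Math. Soc. \textbf{367} (2015), 293--311; arXiv:1202.1797.

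\bibitem{NS} D. J. Newman and H. S. Shapiro, \emph{Certain Hilbert spaces of entire functions}, Bull. Amer. Math. Soc. \textbf{72} (1966), 971--977.

\bibitem{Sha} O. M. Shalit, \emph{Stable polynomial division and essential normality of graded Hilbert modules}, J. London Math. Soc. (2) \textbf{83} (2011), 273--289; arXiv:1003.0502.

\bibitem{Wang} Y. Wang, \emph{Essential normality -- a unified approach in terms of local decompositions}, arXiv:1812.03211.

\end{thebibliography}

\end{document}
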